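\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Que}[Theo]{Question}
\newtheorem{Rem}[Theo]{Remark}
\newcommand{\Sp}{\mathrm{Sp}_{T(n)}}
\newcommand{\Map}{\mathrm{Map}_*}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator*{\colim}{colim}

\title[The Unstable Telescope Conjecture]{On the Failure of the Unstable Telescope Conjecture for Spheres, Lie Groups and Finite Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $v_n$-periodic homotopy groups of a space $X$ are read off from a spectral Lie algebra $\Phi_nX$, while the algebraic methods for computing them see only its $K(n)$-localization. We show that the two differ, at every prime and every height $n\geq 2$, when $X$ is any sphere of dimension at least two, any non-abelian compact connected Lie group, any non-contractible $2$-connected finite complex with torsion free homology, or any triple suspension of a finite complex with non-zero $K(n)$-homology. For each of these spaces we prove that $\Phi_nX$ annihilates no non-zero $T(n)$-local spectrum, so the stable counterexample of Burklund, Hahn, Levy and Schlank is inherited by $X$.
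\end{abstract}

\maketitle

\section*{Introduction}
The layers $\mathbb{D}_j(X)=(\partial_j\wedge X^{\wedge j})_{h\Sigma_j}$ of the Goodwillie tower of the identity are the weight pieces of a free algebra over the spectral Lie operad \cite{Chi05}. Their homology was determined in \cite{AM99}, \cite{Beh12}, \cite{Cam16} and \cite{Kja18}, with the aim of reducing unstable homotopy groups to stable calculations. This program has gone furthest in $v_n$-periodic homotopy. There the tower of a sphere is finite \cite{AM99}, and the Bousfield--Kuhn functor $\Phi_n$ identifies $v_n$-periodic spaces with Lie algebras in $T(n)$-local spectra \cite{Heu21}.

The calculations available at heights $n\geq 2$, however, concern $L_{K(n)}\Phi_nX$. Behrens and Rezk describe this spectrum for odd spheres by topological Andr\'e--Quillen cohomology \cite{BR20}, and Wang \cite{Wan15} and Zhu \cite{Zhu18} have made explicit computations at height two. These methods give the actual $v_n$-periodic homotopy of $X$ exactly when
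\begin{align*}
\Phi_nX\longrightarrow L_{K(n)}\Phi_nX
\end{align*}
is an equivalence. We call this statement the \emph{unstable telescope conjecture} for $X$ at height $n$. The surveys \cite{BR17} and \cite{BM24} discuss the two kinds of periodic homotopy groups.

The stable telescope conjecture was disproved by Burklund, Hahn, Levy and Schlank \cite{BHLS23}. It follows without difficulty that the unstable conjecture fails for spheres whose dimension is large compared with $p$ and $n$. For a fixed space, such as $S^3$ or $E_8$, something more is needed. The spectrum $\Phi_nX$ is not determined by $\Sigma^\infty X$, the Goodwillie tower need not converge to it, and it can vanish even though $K(n)_*X\neq 0$, as happens for $BU$ at height two. The relation between $\Phi_n$ and periodic homology is studied in \cite{BHS26}, and the periodic homotopy groups of finite complexes in \cite{BHM21}.

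In this paper we disprove the unstable conjecture, at all primes and all heights $n\geq2$, for every sphere $S^m$ with $m\geq 2$, for every non-abelian compact connected Lie group, and for large classes of finite complexes. After excluding finitely many primes, these classes include any given simply connected finite complex with non-zero reduced rational homology. The result is Theorem \ref{Main}. We use \cite{BHLS23} as an input, and we do not exhibit an explicit class in the kernel or cokernel. We also do not settle the case of an arbitrary finite complex at an arbitrary prime.

The proof applies Goodwillie calculus to spheres only. Under our hypotheses an iterated suspension map $S^m\to\Omega^{N-m}S^N$, taken with suitable finite coefficients, factors through a space of maps into $X$. We show that $\Phi_n$ of this suspension map stays non-zero, however large $N$ is, at the generic point of each stratum of positive height in Lubin--Tate space. This comes down to an Euler characteristic. The count is in the spirit of the character theory of \cite{HKR00} and \cite{Sta13}, and is related to the description of the Morava $E$-theory of the layers in \cite{BR20}. Its effect is that information about $X$ at height one is enough to decide the question at every greater height.

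Section 1 collects the results that we quote. In section 2 we set up a homology theory which detects that a map does not factor through an acyclic object; this uses the chromatic Nullstellensatz of Burklund, Schlank and Yuan. Section 3 evaluates the theory on the suspension maps between spheres. In section 4 we prove a general criterion, verify it for the spaces above, and end with the remaining question.

\section{Preliminaries}
We fix a prime $p$, which may be $2$, and a height $n\geq 1$. Spaces are pointed and their homology is reduced. We write $DF$ for the Spanier--Whitehead dual of a finite complex $F$.

\subsection{The Telescopic Category}
Let $T(n)$ be the telescope of a $v_n$-self map of a finite spectrum of type $n$. Let $\Sp$ be the $\infty$-category of $T(n)$-local spectra, with tensor product $A\otimes Z=L_{T(n)}(A\wedge Z)$.

\begin{Def}
An object $Z\in\Sp$ has full support if $A\otimes Z\neq 0$ for every non-zero $A\in\Sp$.
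\end{Def}

\begin{Theo}[Burklund--Hahn--Levy--Schlank, \cite{BHLS23}]\label{BHLS}
If $n\geq 2$, then there is a non-zero $A\in\Sp$ with $K(n)_*A=0$.
\end{Theo}

\begin{Lem}\label{NotLocal}
Let $n\geq 2$ and let $Z\in\Sp$ have full support. Then $Z$ is not $K(n)$-local. Moreover, for every finite spectrum $F$ of type $n$, the map $[F,Z]_*\to[F,L_{K(n)}Z]_*$ fails to be an isomorphism.
\end{Lem}
\begin{proof}
Take $A$ as in Theorem \ref{BHLS}, and suppose that $Z$ is $K(n)$-local. Since $L_n$ is smashing, $A\wedge Z\wedge F$ is $E(n)$-local. It is $K(i)$-acyclic for $i<n$ because $F$ is, and for $i=n$ because $A$ is. Hence it is zero, and so $A\otimes Z=0$, a contradiction. The fiber of $Z\to L_{K(n)}Z$ is therefore a non-zero $T(n)$-local spectrum, and such a spectrum stays non-zero after smashing with $DF$.
\end{proof}

For an algebraically closed field $\Lambda$ of characteristic $p$, let $E_n(\Lambda)$ be the associated Lubin--Tate spectrum of height $n$.

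\begin{Theo}[Burklund--Schlank--Yuan, \cite{BSY22}]\label{BSY}
Every non-zero $T(n)$-local $E_\infty$-ring admits an $E_\infty$-map to $E_n(\Lambda)$, for some algebraically closed field $\Lambda$.
\end{Theo}

\begin{Lem}\label{Orbits}
If a finite group $G$ acts on a dualizable object $Z\in\Sp$, then $L_{T(n)}Z_{hG}$ is dualizable.
\end{Lem}
\begin{proof}
By Kuhn's Tate vanishing theorem \cite{Kuh04}, homotopy orbits and homotopy fixed points for $G$ agree in $\Sp$. The internal mapping object out of $L_{T(n)}Z_{hG}$ is thus the functor $L_{T(n)}(Z^\vee\otimes -)_{hG}$, which preserves colimits. This implies dualizability, because $\Sp$ is generated under colimits by shifts of the unit.
\end{proof}

\subsection{The Bousfield--Kuhn Functor}
We write $\Phi=\Phi_n$ for the Bousfield--Kuhn functor from spaces to $\Sp$. The following properties can be found in \cite{Bou01}, \cite{Kuh08} and \cite{Heu21}.
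\begin{itemize}
\item If $F$ is a finite complex of type $n$ with a $v_n$-self map $v$, then $[F,\Phi X]_*\cong v^{-1}\pi_*(X;F)$.
\item There is a natural equivalence $\Phi\Omega^\infty\simeq L_{T(n)}$.
\item $\Phi$ preserves finite homotopy limits and vanishes on Eilenberg--MacLane spaces. In particular $\Phi\Map(F,X)\simeq DF\wedge\Phi X$, naturally in $X$ and in the finite complex $F$.
\end{itemize}
Applying $\Phi$ to $X\to\Omega^\infty\Sigma^\infty X$ gives the stabilization map $\Phi X\to L_{T(n)}\Sigma^\infty X$.

\subsection{The Tower of an Odd Sphere}
Let $P_j$ denote the $j$th stage of the Goodwillie tower of the identity.

\begin{Theo}[Arone--Mahowald, \cite{AM99}]\label{AM}
Let $m$ be odd. Then $\mathbb{D}_j(S^m)$ is $p$-locally trivial unless $j$ is a power of $p$, and $\Phi S^m\to\Phi P_{p^n}(S^m)$ is an equivalence.
\end{Theo}

Each $\partial_j$ is a finite spectrum, so Lemma \ref{Orbits} has the following consequence.

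\begin{Cor}\label{Dual}
For odd $m$ the object $\Phi S^m\in\Sp$ is dualizable.
\end{Cor}

Let $\bar\rho$ be the reduced real permutation representation of $\Sigma_j$. Then
\begin{align*}
\Sigma^{-m}\mathbb{D}_j(S^m)\simeq(\partial_j\wedge S^{m\bar\rho})_{h\Sigma_j}.
\end{align*}
The double suspension $S^m\to\Omega^2S^{m+2}$ induces a map of towers. On the layers it is given by the diagonal $S^2\to(S^2)^{\wedge j}$, that is, by the inclusion $S^{m\bar\rho}\subset S^{(m+2)\bar\rho}$.

For $j=p^k$ we let $\Sigma_j$ permute the set $V_k=\mathbb{F}_p^k$, so that it contains the affine group $V_k\rtimes GL_k$, where $GL_k=GL_k(\mathbb{F}_p)$. The group $GL_k$ acts on the Thom spectrum $BV_k^{m\bar\rho}=(S^{m\bar\rho})_{hV_k}$. Let $e_k\in\mathbb{Z}_{(p)}[GL_k]$ be the Steinberg idempotent. Its image in the regular representation has rank $p^{\binom k2}$. For every $m\geq0$, of either parity, let $L(k)_m$ be the $p$-local summand of $BV_k^{m\bar\rho}$ defined by $e_k$.

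\begin{Theo}[Arone--Dwyer, \cite{AD01}]\label{AD}
For odd $m$ there is a $p$-adic equivalence
\begin{align*}
(\partial_{p^k}\wedge S^{m\bar\rho})_{h\Sigma_{p^k}}\simeq\Sigma^{-k}L(k)_m .
\end{align*}
\end{Theo}

This equivalence is built from the transfer to the affine group and the inclusion of the Tits building in the partition complex. Both are natural in equivariant maps of the sphere factor, so the equivalence commutes with the maps induced by $S^{m\bar\rho}\subset S^{(m+2)\bar\rho}$.

\section{Detecting Maps}
In this section we explain how Lubin--Tate theory obstructs factorizations through an acyclic object, and then reduce the obstruction to linear algebra over a field.

\subsection{Maps Through an Acyclic Object}
No finiteness is required of the object $W$ in the next lemma. This will allow us to take $W$ to be built from $\Phi X$, whether or not the Goodwillie tower of $X$ converges.

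\begin{Lem}\label{Acyclic}
Let $A\in\Sp$ be non-zero. There is a Lubin--Tate spectrum $E=E_n(\Lambda)$ with the following property. If a map $\phi:Z\to Z'$ in $\Sp$ has dualizable target and factors through an object $W$ with $A\otimes W=0$, then $E\otimes\phi$ is null as a map of $E$-modules.
\end{Lem}
\begin{proof}
Let $R$ be the Bousfield localization of the sphere spectrum at $A\wedge T(n)$. It is a $T(n)$-local $E_\infty$-ring, and it is non-zero since $A\wedge T(n)\neq0$. Choose $R\to E$ by Theorem \ref{BSY}.

The spectrum $W\wedge Z'^\vee$ is $(A\wedge T(n))$-acyclic, so
\begin{align*}
[W,R\otimes Z']\cong[W\wedge Z'^\vee,R]=0.
\end{align*}
Hence the composite $Z\to Z'\to R\otimes Z'\to E\otimes Z'$ is null. Its $E$-linear extension is $E\otimes\phi$.
\end{proof}

\subsection{The Generic Point of a Stratum}\label{Generic}
Let $E=E_n(\Lambda)$, with formal group $\mathbb{G}$, and fix $t$ with $1\leq t\leq n$. We have $E_*=W(\Lambda)[[u_1,\ldots,u_{n-1}]][u^{\pm1}]$. Put $I_t=(p,u_1,\ldots,u_{t-1})$ and $u_n=1$. We choose the parameters and a coordinate $z$ in the usual way, so that
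\begin{align}\label{pseries}
[p](z)\equiv u_tz^{p^t}+\text{higher terms}\pmod{I_t}.
\end{align}
Let $\kappa$ be the fraction field of the domain $E_0/I_t$. Let $\K$ be the $E$-module obtained from $E/I_t$ by inverting all elements of $E_0\setminus I_t$. By \cite{Str99} it is a homotopy associative $E$-algebra, and $\K_*=\kappa[u^{\pm1}]$. For a spectrum $Z$ define
\begin{align*}
h_*(Z)=\pi_*\big(\K\wedge_E L_{T(n)}(E\wedge Z)\big).
\end{align*}
Here $L_{T(n)}(E\wedge Z)\simeq L_{K(n)}(E\wedge Z)$, and no localization is applied after smashing with $\K$. The functor $h_*$ inverts $T(n)$-equivalences and turns cofiber sequences into long exact sequences. When $h_*$ is finite dimensional, its Euler characteristic is $\dim_\kappa h_0-\dim_\kappa h_1$.

\begin{Lem}\label{Inj}
If a map $a:F\to F'$ of finite spectra is injective on $K(t)_*$, then $a\wedge Z$ is injective on $h_*$ for every $Z$.
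\end{Lem}
\begin{proof}
The ring $\K_*$ is a graded field, so $\K$ is a wedge of suspensions of a Morava $K$-theory \cite{HS98}. The height must be $t$, since $v_t$ acts invertibly on $\K$ and $p,v_1,\ldots,v_{t-1}$ act trivially. The $\K$-module $M=\K\wedge_EL_{T(n)}(E\wedge Z)$ is free, and hence it is also a wedge of suspensions of $K(t)$. Since $F$ and $F'$ are finite, the map in question is $\pi_*(a\wedge M)$.
\end{proof}

\section{The Computation for the Spheres}
We keep $E$, $t$ and $h_*$ as in section \ref{Generic}. For odd $m\leq N$ let
\begin{align*}
\sigma_{m,N}:\Phi\Omega^mS^m\longrightarrow\Phi\Omega^NS^N
\end{align*}
be induced by suspension. We will determine the Euler characteristic of the colimit of the groups $h_*(\Phi\Omega^mS^m)$, first on each layer and then on the whole tower. The order of the two operations matters, since $h_*$ does not commute with colimits when $t<n$.

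\subsection{The Layers}
Write $\binom rk_p$ for the number of $k$-dimensional subspaces of $\mathbb{F}_p^r$.

\begin{Prop}\label{Layer}
The graded vector space $\colim_m h_*(L(k)_m)$ is concentrated in even degrees. In degree zero its dimension over $\kappa$ is
\begin{align*}
p^{tk+\binom k2}\binom{n-t}{k}_p .
\end{align*}
\end{Prop}
\begin{proof}
The colimit can be computed along the even integers $m=2l$, for which $m\bar\rho$ underlies the complex representation $l(\bar\rho\otimes\mathbb{C})$. Recall from \cite{HKR00} that $E^*(BV_{k+})$ is even, and that
\begin{align*}
E^0(BV_{k+})=E_0[[z_1,\ldots,z_k]]/([p](z_1),\ldots,[p](z_k))
\end{align*}
is finite free over $E_0$. It is the ring of functions on the group scheme $\mathrm{Hom}(V_k^*,\mathbb{G}[p])$, where $V_k^*$ is the character group of $V_k$. Put $B=\kappa\otimes_{E_0}E^0(BV_{k+})$.

The Thom class of $l(\bar\rho\otimes\mathbb{C})$ is restricted from the affine group, so it is $GL_k$-invariant. The completed $E$-homology of the Thom spectrum is finite free and dual to its $E$-cohomology. We therefore get $GL_k$-equivariant isomorphisms
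\begin{align*}
h_0(BV_k^{2l\bar\rho})\cong B^*,\qquad h_1(BV_k^{2l\bar\rho})=0,
\end{align*}
where $B^*$ is the $\kappa$-linear dual. The restriction of $\bar\rho\otimes\mathbb{C}$ to $V_k$ is the sum of the non-trivial characters. Thus the transition map from $l$ to $l+1$ is dual to multiplication by the Euler class
\begin{align*}
c=\prod_{0\neq\lambda\in V_k^*}c_1(\lambda).
\end{align*}
The finite dimensional algebra $B$ is the product of $B[c^{-1}]$ and an algebra in which $c$ is nilpotent. It follows that $\colim_lh_0(BV_k^{2l\bar\rho})\cong B[c^{-1}]^*$.

To identify this representation we extend scalars to an algebraic closure $\bar\kappa$. The group scheme $H=\mathbb{G}[p]\times_{\mathrm{Spec}\,E_0}\mathrm{Spec}\,\bar\kappa$ has order $p^n$. By \eqref{pseries}, the Weierstrass polynomial of $[p](z)$ vanishes at $z=0$ to order exactly $p^t$ over $\kappa$. So the identity component of $H$ has order $p^t$, and $H(\bar\kappa)\cong\mathbb{F}_p^{\,n-t}$. Consequently $\bar\kappa\otimes B$ is a product of local rings indexed by the homomorphisms
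\begin{align*}
\varphi:V_k^*\longrightarrow H(\bar\kappa),
\end{align*}
and by translation each of them has dimension $p^{tk}$.

The function $z$ vanishes only at the identity of $H(\bar\kappa)$. The value of $c$ at $\varphi$ is $\prod_{\lambda\neq0}z(\varphi(\lambda))$, so it is non-zero exactly when $\varphi$ is injective. The group $GL_k$ permutes the injective homomorphisms freely, with $\binom{n-t}k_p$ orbits. Hence $\bar\kappa\otimes B[c^{-1}]$ is a free $\bar\kappa[GL_k]$-module of rank $p^{tk}\binom{n-t}k_p$, and so is its dual. Applying $e_k$ gives the stated dimension.
\end{proof}

\subsection{The Whole Tower}
\begin{Prop}\label{Euler}
The colimit of $h_*(\Phi\Omega^mS^m)$ over odd $m$ is finite dimensional in each degree. Its Euler characteristic is
\begin{align*}
\prod_{i=t}^{n-1}(1-p^i).
\end{align*}
\end{Prop}
\begin{proof}
By Theorems \ref{AM} and \ref{AD}, the spectrum $\Phi\Omega^mS^m$ has a finite tower with layers $L_{T(n)}\Sigma^{-k}L(k)_m$ for $0\leq k\leq n$, compatibly with the maps $\sigma_{m,m+2}$. The resulting long exact sequences in $h_*$ remain exact in the colimit. Proposition \ref{Layer} then shows that the colimit is finite dimensional, with Euler characteristic
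\begin{align*}
\sum_{k=0}^{n-t}p^{\binom k2}\binom{n-t}k_p(-p^t)^k .
\end{align*}
Now apply the identity $\sum_kp^{\binom k2}\binom rk_px^k=\prod_{i=0}^{r-1}(1+p^ix)$ with $r=n-t$ and $x=-p^t$.
\end{proof}

\begin{Cor}\label{Survive}
There is an odd $m$ such that $h_*(\sigma_{m,N})\neq0$ for all odd $N\geq m$.
\end{Cor}
\begin{proof}
Since $t\geq1$, the product in Proposition \ref{Euler} is non-zero; for $t=n$ it is the empty product. So the colimit contains a non-zero element, and this element is represented at some stage $m$.
\end{proof}

\section{Main Result}
We first isolate the property of a space that lets us use Corollary \ref{Survive}.

\begin{Def}\label{Visible}
Let $t\geq1$. A space $X$ is $t$-visible if for every $m$ there are finite complexes $Y$ and $X_1$, integers $i,j\geq0$, and maps
\begin{align*}
\Sigma^mY\longrightarrow\Omega^jX\longrightarrow\Omega^iX_1
\end{align*}
such that the adjoint $\Sigma^{m+i}Y\to X_1$ of the composite is non-zero on $K(t)_*$.
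\end{Def}

It is enough to check this for arbitrarily large $m$, since surplus suspensions can be absorbed into $Y$. When $X$ is finite we may take $X_1=X$ and $i=j=0$. The height $n$ does not appear in the definition.

\begin{Theo}\label{Criterion}
If $X$ is $t$-visible, then $\Phi_nX$ has full support for every $n\geq t$.
\end{Theo}
\begin{proof}
Suppose that $A\otimes\Phi X=0$ for some non-zero $A\in\Sp$. Choose $E$ by Lemma \ref{Acyclic}, form $h_*$ from $E$ and $t$, and choose $m$ by Corollary \ref{Survive}. Take the data of Definition \ref{Visible} for this $m$. Put $Y_1=\Sigma^iY$, and let $g:Y_1\wedge S^m\to X_1$ be the map that is non-zero on $K(t)_*$.

Choose a finite complex $X_2$ and a map of spaces $w:X_1\wedge X_2\to S^N$ which is a Spanier--Whitehead duality. Suspending $X_2$ raises both $N$ and $\dim X_2$ by one. We may therefore assume that $N$ is odd, that $N\geq m+2$, and that
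\begin{align*}
\dim(Y_1\wedge X_2)\leq2(N-m)-2 .
\end{align*}
By the Freudenthal suspension theorem, $w\circ(g\wedge X_2)$ is then the $m$-fold suspension of a map
\begin{align*}
f:Y_1\wedge X_2\longrightarrow S^{N-m}.
\end{align*}
Passing to adjoints, we find that the following two composites are homotopic:
\begin{align}
S^m&\to\Map(Y,\Omega^jX)\to\Map(Y_1,X_1)\to\Map(Y_1\wedge X_2,S^N),\label{First}\\
S^m&\to\Omega^{N-m}S^N\xrightarrow{f^*}\Map(Y_1\wedge X_2,S^N).\label{Second}
\end{align}
Applying $\Phi$ to either of them gives a map
\begin{align*}
\phi:\Phi S^m\longrightarrow D(Y_1\wedge X_2)\wedge\Phi S^N,
\end{align*}
whose target is dualizable by Corollary \ref{Dual}.

By \eqref{First}, the map $\phi$ factors through $W=DY\wedge\Sigma^{-j}\Phi X$, and $A\otimes W=0$. Lemma \ref{Acyclic} shows that $E\otimes\phi$ is null, so $h_*(\phi)=0$.

By \eqref{Second}, we have $\phi=(Df\wedge\Phi S^N)\circ\Sigma^m\sigma_{m,N}$. The duality $w$ identifies $Df$ with the stable map $S^{m-N}\to DY_1\wedge\Sigma^{-N}X_1$ adjoint to $g$. If this map were zero on $K(t)_*$, then by the K\"unneth theorem $g$ would be too. So it is non-zero on $K(t)_*$, and it is injective there because its source is a sphere. Lemma \ref{Inj} shows that $Df\wedge\Phi S^N$ is injective on $h_*$. As $h_*(\sigma_{m,N})\neq0$, we conclude that $h_*(\phi)\neq0$. This is a contradiction.
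\end{proof}

The next three lemmas supply visible spaces.

\begin{Lem}\label{Triple}
Let $X$ and $Y$ be finite complexes, and suppose that some map $\Sigma^3Y\to X$ is non-zero on $K(1)_*$. Then $X$ is $1$-visible.
\end{Lem}
\begin{proof}
Write $P^r=S^{r-1}\cup_pe^r$. The element of order $p$ in $\pi_{2p}S^3$, which is $\eta$ when $p=2$, extends to a map $a:P^{2p+1}\to S^3$. The cofiber of $a$ has three cells, and the Milnor operation $Q_1$ is non-zero on its bottom cohomology class. So the $K(1)$-homology of the cofiber has rank one. The ranks for $P^{2p+1}$ and $S^3$ are two and one, and hence $a$ is surjective on $K(1)_*$.

By \cite{CN86} there is an Adams map $P^{r+q}\to P^r$, inducing an isomorphism on $K(1)_*$, for all $r\geq2p+1$. Here $q=2p-2$ for odd $p$, and $q=8$ for $p=2$. Composing such maps with $a$ gives maps $P^r\to S^3$ which are surjective on $K(1)_*$, with $r$ arbitrarily large. The composite $Y\wedge P^r\to Y\wedge S^3\to X$ is then non-zero on $K(1)_*$, and its source is an $(r-2)$-fold suspension.
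\end{proof}

\begin{Lem}\label{Double}
If $Y$ is a finite complex and $K(t)_*Y$ has rank at least two, then $\Sigma^2Y$ is $t$-visible.
\end{Lem}
\begin{proof}
Put $U=\Sigma Y$, and let $s_m:U^{\wedge m}\to\Omega\Sigma U$ be the left-normed $m$-fold Samelson product of the inclusion of $U$. Its source is an $m$-fold suspension. It suffices to show that $s_m$ is non-zero on $K(t)_*$. Indeed, in that case $\Sigma s_m$ stays non-zero after projection to some summand of the James splitting $\Sigma\Omega\Sigma U\simeq\bigvee_l\Sigma U^{\wedge l}$, and we can take $X_1$ to be this summand, with $i=j=1$.

The reduced diagonal of a suspension is null. So, in the ring spectrum $\Sigma^\infty_+\Omega\Sigma U\simeq\bigvee_{l\geq0}\Sigma^\infty U^{\wedge l}$, Samelson products of maps out of suspensions become ring commutators. Thus $\Sigma^\infty s_m$ is the self map of the summand $\Sigma^\infty U^{\wedge m}$ given by the Dynkin element $\beta_m\in\mathbb{Z}[\Sigma_m]$.

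Let $M=K(t)_*U$. For odd $p$, the group $\Sigma_m$ acts on $M^{\otimes m}$ by signed permutations. If $x$ and $y$ are independent homogeneous elements, then $\beta_m$ sends $y\otimes x^{\otimes(m-1)}$ to $[\cdots[[y,x],x],\cdots,x]$. This is non-zero, since the word $y\otimes x^{\otimes(m-1)}$ occurs in it with coefficient one.

For $p=2$, a transposition acts by $x\otimes y\mapsto y\otimes x+v_t\,Qy\otimes Qx$, where $Q$ is an operation with $Q^2=0$ \cite{Wur86}. The filtration $\ker Q\subset M$ induces a $\Sigma_m$-invariant filtration of $M^{\otimes m}$, and the action on the associated graded module is by permutations. The previous argument applies to this module.
\end{proof}

For Lie groups we use a theorem of Bousfield \cite{Bou99}, \cite{Bou05}. Let $G$ be a simply connected compact Lie group, and let $M\subset K^{-1}(G;\mathbb{Z}_p)$ be the module of primitives, with its unstable operation $\theta$. Bousfield shows that the stabilization map $\Phi_1G\to L_{K(1)}\Sigma^\infty G$ induces an isomorphism
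\begin{align}\label{Bous}
M/\theta M\cong K^{-1}(\Phi_1G;\mathbb{Z}_p).
\end{align}

\begin{Lem}\label{Lie}
Every non-trivial simply connected compact Lie group $G$ is $1$-visible.
\end{Lem}
\begin{proof}
Rationally $G$ is a product of spheres $S^{2d+1}$ with $d\geq1$, and $\theta$ has the corresponding eigenvalues $p^d$ on $M\otimes\mathbb{Q}$. So $M/\theta M$ is a non-zero finite $p$-group. By \eqref{Bous}, the stabilization map is non-zero on mod $p$ $K$-cohomology, and therefore on $K(1)_*$.

Every $p$-local spectrum receives a $K(1)$-equivalence from a filtered colimit of finite torsion spectra. So there are a finite spectrum $F$ of type one and a map $F\to\Phi_1G$ whose stabilization is non-zero on $K(1)_*$. Choose a finite complex $F'$ with a $v_1$-self map $v$ such that $\Sigma^\infty F'$ is a suspension of $F$. Our map is an element of $v^{-1}\pi_*(G;F')$, so it is represented by a map of spaces $g:\Sigma^rF'\to G$. Its stabilization is $\Sigma^\infty g$, up to a power of the $K(1)$-equivalence $v$. Hence all the composites $g\circ v^l$ are non-zero on $K(1)_*$, and their sources are arbitrarily high suspensions.
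\end{proof}

We can now put the pieces together.

\begin{Theo}\label{Main}
Let $p$ be any prime and let $n\geq2$. Let $X$ be one of the following spaces.
\begin{enumerate}
\item A sphere $S^m$ with $m\geq2$.
\item A non-abelian compact connected Lie group.
\item A simply connected finite complex such that $H_*(X;\mathbb{Z}_{(p)})$ is torsion free and non-zero, and vanishes in degree two.
\item A double suspension of a finite complex, such that $K(n)_*X$ has rank at least two.
\item A triple suspension of a finite complex, such that $K(n)_*X\neq0$.
\end{enumerate}
Then $\Phi_nX$ has full support, and the unstable telescope conjecture fails for $X$ at height $n$. More precisely, for every finite complex $F$ of type $n$ with a $v_n$-self map $v$, the map
\begin{align*}
v^{-1}\pi_*(X;F)\longrightarrow[F,L_{K(n)}\Phi_nX]_*
\end{align*}
fails to be an isomorphism.
\end{Theo}
\begin{proof}
By Lemma \ref{NotLocal} and Theorem \ref{Criterion}, it is enough to find, for some $t\leq n$, a $t$-visible space on which $\Phi_n$ takes the same value as on $X$.

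In case (3), let $c\geq3$ be the least degree in which $H_c(X;\mathbb{Z}_{(p)})\neq0$. The Hurewicz theorem gives a map $S^c\to X$ which is non-zero on mod $p$ homology. Since the $p$-local homology of $X$ is torsion free, the Atiyah--Hirzebruch spectral sequence for $K(1)_*X$ collapses. The map is therefore non-zero on $K(1)_*$, and Lemma \ref{Triple} applies.

Case (1) is contained in case (3) when $m\geq3$, and the Hopf fibration gives $\Phi_nS^2\simeq\Phi_nS^3$. In case (2), the universal cover of $X$ is homotopy equivalent to a non-trivial simply connected compact Lie group, so Lemma \ref{Lie} applies. Case (4) is Lemma \ref{Double} with $t=n$.

In case (5) we may assume, by case (4), that $K(n)_*X$ has rank one. Then the reduced Euler characteristic of $X$ is $\pm1$, so $K(1)_*X\neq0$. Now apply Lemma \ref{Triple} to the identity of $X$.
\end{proof}

Case (4) includes the Moore spaces $S^{m-1}\cup_{p^r}e^m$ with $m\geq4$. Case (3) has the following consequence.

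\begin{Cor}\label{AlmostAll}
Let $X$ be a simply connected finite complex with $H_*(X;\mathbb{Q})\neq0$, for instance a simply connected closed manifold of positive dimension. For all but finitely many primes, the unstable telescope conjecture fails for $X$ at every height $n\geq2$.
\end{Cor}
\begin{proof}
Choose a map $X\to K(\mathbb{Z}^r,2)$ which identifies $\mathbb{Z}^r$ with $\pi_2X$ modulo torsion, and let $X'$ be its homotopy fiber. Then $X'$ is a torus bundle over $X$, so it has the homotopy type of a finite complex, and $\Phi_nX'\simeq\Phi_nX$. It is simply connected, with $\pi_2X'$ finite.

If $X'$ were rationally trivial, then $X$ would have the rational homology of $K(\mathbb{Z}^r,2)$. This is impossible for $r>0$ because $X$ is finite, and for $r=0$ by hypothesis. So case (3) of Theorem \ref{Main} applies to $X'$ at each prime that does not divide the order of the torsion in $H_*(X';\mathbb{Z})$.
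\end{proof}

Thus, for every space in Theorem \ref{Main}, no $K(n)$-local model, and in particular not the Andr\'e--Quillen model of \cite{BR20}, has the homotopy type of the spectral Lie algebra $\Phi_nX$. We have not been able to remove the remaining hypotheses on $X$.

\begin{Que}\label{Question}
Let $X$ be a simply connected finite complex with $K(n)_*X\neq0$. Does $\Phi_nX$ have full support?
\end{Que}

\begin{Rem}
By Theorem \ref{Criterion}, a positive answer would follow if every such $X$ were $t$-visible for some $t\leq n$. Neither simple connectivity nor finiteness can be dropped from the question, since $\Phi_2$ vanishes on $S^1$ and on $BU$.
\end{Rem}

\end{document}
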